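\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stochastic porous media equations in $\R^d$:\\
all dimensions, arbitrary monotone graphs\\ and bounded measurable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

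\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $dX-\Delta\psi(X)dt\ni X\,dW$ is well posed in $\R^d$ for every $d\ge1$ and every maximal monotone graph $\psi$ with domain $\R$ and $0\in\psi(0)$. No growth, coercivity or symmetry of $\psi$ is required. The only assumption on $W=\sum_kg_k\beta_k$ is $\sum_kg_k^2\in L^\infty(\R^d)$. The initial datum is any function in $L^2(\R^d)$, except that a decay condition, which cannot be omitted, is imposed when $d\in\{3,4\}$ and $\psi$ jumps at the origin. Solutions satisfy a comparison principle and an $L^1$-contraction estimate. This settles the case $d\le2$ left open by Barbu, R\"ockner and Russo, and removes their growth and multiplier hypotheses in all dimensions. For fast diffusion with exponent $m$, small nonnegative data become extinct in finite time with positive probability exactly when $m<\frac{d-2}{d}$.

\medskip\noindent
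\emph{Keywords:} stochastic porous media equation, maximal monotone graph, obstacle problem, $L^1$-contraction, extinction.\quad
\emph{MSC:} 60H15, 35K55, 35K67, 76S05.
\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
dX-\Delta\psi(X)\,dt\ni X\,dW\ \text{ in }(0,T)\times\R^d,\qquad X(0)=x,
\end{equation}
in which $\psi$ is a maximal monotone graph in $\R\times\R$ and
\begin{equation}\label{W}
W(t,\xi)=\sum_{k=1}^\infty g_k(\xi)\beta_k(t).
\end{equation}
The $g_k$ are measurable functions on $\R^d$. The $\beta_k$ are independent $(\mathcal F_t)$-Brownian motions on a given probability space $(\Omega,\mathcal F,\PP)$ with a normal filtration.

Barbu, R\"ockner and Russo \cite{BRR} solved \eqref{eq} for $d\ge3$ and for graphs of polynomial growth of order $m\ge1$. They assumed $\sum_k(|g_k|_\infty^2+|\nabla g_k|_d^2)<\infty$ and $x\in L^2\cap L^{2m}\cap\mathcal H^{-1}$, where $\mathcal H^{-1}$ is the homogeneous Sobolev space. Their method needs the $g_k$ to be multipliers in $\mathcal H^{-1}$. For this reason they left the dimensions $d=1,2$ open, except for Lipschitz $\psi$. A class of continuous coercive nonlinearities had been treated before in \cite{RRW}.

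R\"ockner, Wu and Xie extended both results of \cite{BRR} to general measure spaces: the Lipschitz case in \cite{RWX1}, and the multivalued case in \cite{RWX2}; see also \cite{GRW} for solutions in the sense of variational inequalities. For the Laplacian on $\R^d$, the theorem of \cite{RWX2} still requires $d\ge3$, $|\psi(r)|\le C|r|^m$, and a noise which is Lipschitz in negative Sobolev norms. Barbu and R\"ockner \cite{BR} allow every $d$, for finitely many modes of class $C^2_b$ and for continuous $\psi$ of fast diffusion type, with uniqueness if $\psi$ is locally Lipschitz. On bounded domains, \cite{BDR} dispenses with growth conditions for surjective graphs which satisfy a symmetry condition at infinity. There are also entropy and kinetic theories, for instance \cite{DGG,FG}. In \cite{DGG}, which is set on the torus, $\psi$ is differentiable and strictly increasing, and the noise is H\"older continuous in space with an exponent larger than $\frac12$. Several of these works allow more general operators or nonlinear noise, which we do not consider.

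Our main result, Theorem \ref{main} in Section 4, gives existence and uniqueness for \eqref{eq} in every dimension and for every everywhere defined graph through the origin, as soon as $\sum_kg_k^2$ is bounded. The $g_k$ need not be continuous. The solution is adapted to the given filtration and satisfies the equation in the sense of distributions. Uniqueness holds in a class defined by a condition at infinity and by a weak form of $\E\iint\nabla X\cdot\nabla\psi(X)<\infty$. Both are automatic if $X$ and $\psi(X)$ are square integrable.

The proof compares two solutions through a functional defined by a double obstacle problem. In its simplest form this is the Moreau--Yosida regularization in $H^{-1}$ of a local $L^1$-norm; testing a convex functional through such a regularization is a classical device \cite{Br}. The obstacle localizes the estimate, which removes the restriction on $d$. To absorb the It\^o correction of a rough noise, we add a concave term weighted by the local oscillation of the two solutions. The drift of this weight is controlled by the dissipation, by means of Hoeffding's covariance identity (see \cite{Le}) and a commutator estimate in the spirit of \cite{CET}. Products of increments as a substitute for gradient bounds appear in \cite{AL}, and the deterministic model for our uniqueness statement is \cite{BrC}. Section 2 contains the tools, and Section 3 treats the regularized equation.

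Section 5 concerns extinction in finite time, which was obtained in \cite{BRR} for the exponent $m=\frac{d-2}{d+2}$. For $\psi(r)=|r|^{m-1}r$ we prove it for all $0<m<\frac{d-2}d$, and we show that it fails for all other $m>0$.

\section{Preliminaries}

We write $|\cdot|_p$ for the norm of $L^p=L^p(\R^d)$, $\ip uv=\int uv\,d\xi$, and $D_hu=u(\cdot+h)-u$. We regard $g=(g_k)$ as an $\ell^2$-valued function, denote the norm of $\ell^2$ by $|\cdot|$, and assume throughout that
\[
q:=\operatorname*{ess\,sup}_{\xi\in\R^d}|g(\xi)|^2<\infty .
\]
Put $q_p=\frac12p(p-1)q$. Let $B_R$ be the ball of radius $R$ about the origin, $Q=\Omega\times(0,T)\times\R^d$ and $Q_R=\Omega\times(0,T)\times B_R$. Integrals over $Q$ and $Q_R$ include the expectation. The equation $dX=\Delta\eta\,dt+X\,dW$, $X(0)=x$, means that for each $\varphi\in C_0^\infty(\R^d)$, almost surely,
\begin{equation}\label{weak}
\ip{X(t)}\varphi=\ip x\varphi+\int_0^t\ip{\eta}{\Delta\varphi}\,ds+\sum_k\int_0^t\ip{g_kX}\varphi\,d\beta_k,\qquad t\in[0,T].
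\end{equation}
A pair of functions $(X,\eta)$ is called \emph{monotone} if its values lie a.e.\ in one monotone subset of $\R\times\R$. For a monotone pair on $Q$ we set
\[
S=\sup_{t\le T}|X(t)|_2,\qquad
\cD_h=\int_0^T\!\!\int_{\R^d}D_hX\,D_h\eta\,d\xi\,dt\in[0,\infty],\qquad
\cM_R(\eta)=R^{-d}\int_{Q_R}|\eta| .
\]

Let $K(\xi)=c\exp(-\sqrt{1+|\xi|^2})$ with $\int K=1$. Put $K_\ep=\ep^{-d}K(\cdot/\ep)$ and $u_\ep=K_\ep*u$. With $C=C(d)$,
\begin{equation}\label{kernel}
|\Delta K_\ep|\le C\ep^{-2}K_\ep,\qquad K_\ep*K_\sigma\le CK_\ep\quad(0<\sigma\le\ep/2).
\end{equation}
The second bound follows from $K(\xi-h)\le e^{|h|}K(\xi)$. The local oscillation of a function and the local covariance of a monotone pair on $\R^d$ are
\begin{align*}
a_\ep(u)(\xi)&=\int K_\ep(\xi-y)|u(y)-u_\ep(\xi)|\,dy,\\
\Gamma_\ep(\xi)&=\frac12\iint K_\ep(\xi-y)K_\ep(\xi-y')(X(y)-X(y'))(\eta(y)-\eta(y'))\,dy\,dy'.
\end{align*}
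We use them only where $(|X|)_\ep$, $(|\eta|)_\ep$ and $\Gamma_\ep$ are finite. There, for every $s\in\R$,
\begin{equation}\label{cov}
\Gamma_\ep(\xi)=\int K_\ep(\xi-y)(X(y)-X_\ep(\xi))(\eta(y)-s)\,dy,
\qquad |\Delta\eta_\ep|\le C\ep^{-2}a_\ep(\eta).
\end{equation}
Given two monotone pairs $(X_i,\eta_i)$ with covariances $\Gamma^i_\ep$, we put
\begin{equation}\label{R}
\begin{gathered}
z=X_1-X_2,\qquad w=\eta_1-\eta_2,\\
A=|z_\ep|+a_\ep(X_1)+a_\ep(X_2),\qquad A'=|w_\ep|+a_\ep(\eta_1)+a_\ep(\eta_2),\\
\cR_\ep=\bigl(\tfrac1{16}AA'-z_\ep w_\ep-2\Gamma^1_\ep-2\Gamma^2_\ep\bigr)^+.
\end{gathered}
\end{equation}

\begin{lemma}\label{lcov}
Every monotone pair satisfies $a_\ep(X)a_\ep(\eta)\le4\Gamma_\ep$. If two pairs take values in the same monotone set, then $\cR_\ep=0$.
\end{lemma}

\begin{proof}
Let $(r,s)$, $(r',s')$ be independent samples of a probability law $\nu$ carried by a monotone set. Put $P_a=\nu(r>a)$ and $P'_b=\nu(s>b)$. The events $\{r>a\}$ and $\{s>b\}$ are nested. By Tonelli's theorem (this is Hoeffding's identity),
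\begin{align*}
\operatorname{Cov}\nu=\tfrac12E(r-r')(s-s')&=\iint(P_a\wedge P'_b)(1-P_a\vee P'_b)\,da\,db\\
&\ge\int P_a(1-P_a)\,da\int P'_b(1-P'_b)\,db=\tfrac14E|r-r'|\,E|s-s'|.
\end{align*}
Taking for $\nu$ the law of $(X,\eta)$ under $K_\ep(\xi-y)dy$, we get the first assertion from Jensen's inequality. For the second, let $\nu$ be the average of the two such laws. Then $4\operatorname{Cov}\nu=z_\ep w_\ep+2\Gamma_\ep^1+2\Gamma^2_\ep$, while $E|r-r'|\ge A/4$ and $E|s-s'|\ge A'/4$.
\end{proof}

Fix $\rho\in C_0^\infty(\R^d)$ with $0\le\rho\le1$ and an open ball $B$ containing its support. Let $\cK=\{\phi\in H^1_0(B):0\le\phi\le\rho\}$. For $\lambda>0$ and $u,\delta\in L^2(B)$ define
\begin{equation}\label{G}
G_\lambda(u,\delta)=\sup_{\phi\in\cK}\int_B\Bigl(u\phi+\delta\phi(\rho-\phi)-\frac\lambda2|\nabla\phi|^2\Bigr)d\xi ,
\end{equation}
and put $F_\lambda(u)=G_\lambda(u,0)$, $F_0(u)=\int\rho u^+d\xi$. The function $G_\lambda$ is convex and is $1$-Lipschitz for the norm of $L^1(B)\times L^1(B)$. The set $\cK$ is dense in $\{\phi\in L^2(B):0\le\phi\le\rho\}$, so $0\le F_\lambda\uparrow F_0$ as $\lambda\downarrow0$. If $\delta\ge0$, then $F_\lambda(u)\le G_\lambda(u,\delta)\le F_\lambda(u)+\int_B\delta$, and \eqref{G} has a unique maximizer by strong concavity.

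\begin{lemma}\label{lobs}
Let $\delta\ge0$, let $\phi$ be the maximizer in \eqref{G}, and let $U=\{0<\phi<\rho\}$.
\begin{itemize}
\item[\rm(a)] $\phi\in H^2(B)$, and for every real function $w$, almost everywhere,
\[
w\Delta\phi\le\lambda^{-1}(\delta|w|-uw)\ \text{ on }U,\qquad
w\Delta\phi\le w^+(\Delta\rho)^++\lambda^{-1}(uw)^-\ \text{ on }B\setminus U.
\]
\item[\rm(b)] $\frac\lambda2|\nabla\phi|_2^2\le\min\{F_\lambda(u),F_0(u)-F_\lambda(u)\}+\int_B\delta$.
\item[\rm(c)] For $u_1,v\in L^2(B)$, the remainder
\[
\Rem(u_1,v)=G_\lambda(u+u_1,\delta+v)-G_\lambda(u,\delta)-\int_B\bigl(u_1\phi+v\phi(\rho-\phi)\bigr)
\]
lies between $0$ and $C_B\lambda^{-1}\int_B(u_1^2+v^2)$. If $\delta>0$, $e\in C^2(\overline B)$ and $|e|\le1$, then
\begin{equation}\label{rem}
\Rem(u_1,v)\le\int_B\Bigl(\frac{(u_1-eu)^2+v^2}{\delta}+e^2(\delta+\lambda|\nabla\phi|^2)\Bigr)+C_B\lambda\|e\|_{C^2}^2 .
\end{equation}
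\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi$ solves the variational inequality for $-\lambda\Delta$ on $\cK$ with right-hand side $h=u+\delta(\rho-2\phi)\in L^2(B)$. Hence $\phi\in H^2(B)$, by the classical penalization argument (cf.\ \cite{BS}). Indeed, if $\phi_n\in H_0^1(B)$ solves $-\lambda\Delta\phi_n+n(\phi_n-\rho)^+-n\phi_n^-=h$, then testing with each penalty term bounds that term in $L^2(B)$ by $|h|_2+\lambda|\Delta\rho|_2$.

Let $\mu=u+\delta(\rho-2\phi)+\lambda\Delta\phi$. The variational inequality and the density of $\cK$ give $\int\mu\phi=\int\rho\mu^+$. Thus $\phi=\rho$ on $\{\mu>0\}$ and $\phi=0$ on $\{\mu<0\}$.

(a) On $U$ we have $\mu=0$ and $|\rho-2\phi|\le1$. On $\{\phi=0\}$ we have $\Delta\phi=0$ a.e. On $\{\phi=\rho>0\}$ we have $\Delta\phi=\Delta\rho$ a.e., which suffices where $w\ge0$. There we also have $\mu\ge0$, hence $\lambda\Delta\phi\ge-u$, which suffices where $w<0$.

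(b) If $\phi+\zeta\in\cK$, then replacing $\phi$ by $\phi+\zeta$ lowers the integral in \eqref{G} by exactly
\[
\int_B\Bigl(|\mu\zeta|+\delta\zeta^2+\frac\lambda2|\nabla\zeta|^2\Bigr).
\]
The choice $\zeta=-\phi$ gives $\frac\lambda2|\nabla\phi|_2^2\le G_\lambda(u,\delta)$. Directly from \eqref{G} we also have $\frac\lambda2|\nabla\phi|_2^2\le F_0(u)+\int_B\delta-G_\lambda(u,\delta)$. These two bounds imply (b).

(c) Since $|\rho-2\phi-\zeta|\le1$, the same identity gives
\[
0\le\Rem(u_1,v)\le\sup_{\zeta\in H^1_0(B)}\int_B\Bigl(u_1\zeta+|v\zeta|-|\mu\zeta|-\delta\zeta^2-\frac\lambda2|\nabla\zeta|^2\Bigr).
\]
The first bound follows from Poincar\'e's inequality. For \eqref{rem}, write
\[
u_1=(u_1-eu)+e\mu-e\delta(\rho-2\phi)-\lambda e\Delta\phi .
\]
The term $e\mu\zeta$ is absorbed by $|\mu\zeta|$. Two integrations by parts and $0\le\phi\le1$ give
\[
-\int e\zeta\Delta\phi=\int\bigl(e\nabla\phi\cdot\nabla\zeta-\phi\nabla e\cdot\nabla\zeta-\phi\zeta\Delta e\bigr)
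\le\bigl(|e\nabla\phi|_2+C_B\|e\|_{C^2}\bigr)|\nabla\zeta|_2 .
\]
Now apply Young's inequality, using $\frac\lambda2|\nabla\zeta|^2$ for this term and $\delta\zeta^2$ for the remaining ones.
\end{proof}

Since $G_\lambda$ is not of class $C^2$, we need a one-sided substitute for It\^o's formula.

\begin{lemma}\label{lito}
Let $G$ be convex and Lipschitz on a separable Hilbert space $H$. Suppose that for each $Z$ in a closed set $H_+$ there is $G'(Z)\in H$ with
\[
0\le\Rem_Z(u):=G(Z+u)-G(Z)-\ip{G'(Z)}u_H\le L|u|_H^2,\qquad u\in H.
\]
Let $dZ=b\,dt+\sum_k\Sigma_kd\beta_k$ take values in $H_+$, with $Z(0)$ deterministic and $\E\int_0^T(|b|_H+\sum_k|\Sigma_k|^2_H)dt<\infty$. Let $(\gamma_k)$ be independent standard Gaussian variables on an auxiliary space with expectation $\widetilde\E$. Suppose that $I\in L^1(\Omega\times(0,T))$ and, a.e.,
\[
\limsup_{s\downarrow0}s^{-2}\,\widetilde\E\Rem_{Z(t)}\Bigl(s\sum_k\gamma_k\Sigma_k(t)\Bigr)\le I(t).
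\]
Then $\E G(Z(t))\le G(Z(0))+\E\int_0^t\bigl(\ip{G'(Z)}b_H+2I\bigr)ds$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
For $Z,Z'\in H_+$ the hypothesis gives $\ip{G'(Z')-G'(Z)}v_H\le L|Z'-Z+v|_H^2$ for all $v$. So $G'$ is Lipschitz on $H_+$, and it is bounded. Split $Z(t+h)-Z(t)=P_h+M_h$ into its drift and martingale parts. By convexity,
\[
\E G(Z(t+h))-\E G(Z(t))\le\E\ip{G'(Z(t+h))}{P_h}_H+\E\Rem_{Z(t)}(M_h).
\]
The absolute value of the left side is at most $C\E|P_h|_H+L\E|M_h|_H^2$. Hence $t\mapsto\E G(Z(t))$ is absolutely continuous.

Let $N_h=\sum_k\Sigma_k(t)(\beta_k(t+h)-\beta_k(t))$. By Lebesgue's differentiation theorem, for a.e.\ $t$ both $\E|P_h-hb(t)|_H$ and $\E|M_h-N_h|_H^2$ are $o(h)$. Convexity also gives
\[
\Rem_{Z(t)}(M_h)\le\tfrac12\Rem_{Z(t)}(2N_h)+2L|M_h-N_h|_H^2 .
\]
Condition on $\mathcal F_t$ and use the reverse Fatou lemma with $s=2\sqrt h$. It follows that the derivative of $\E G(Z(t))$ is a.e.\ at most $\E(\ip{G'(Z(t))}{b(t)}_H+2I(t))$.
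\end{proof}

Finally, fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. For $d\ge3$ and $L,R\ge1$, the function $\omega_L=(1+|\xi|^2/L^2)^{1-d/2}$ satisfies
\begin{equation}\label{omega}
-\Delta\omega_L\ge cL^{-2}\one_{B_L},\qquad|\Delta(\omega_L\chi_R)-\chi_R\Delta\omega_L|\le C_LR^{-d}\one_{B_{2R}}.
\end{equation}

\begin{lemma}\label{lcut}
Consider a family of functions $\eta$ on $Q$ such that $\sup_\eta\cM_R(\eta)$ is bounded for $R\ge1$ and, if $d\ge3$, tends to $0$ as $R\to\infty$. Then there are $\rho_i\in C_0^\infty(\R^d)$ with $0\le\rho_i\le1$, $\rho_i\to1$ locally uniformly, and
$\sup_\eta\int_Q|\eta|(\Delta\rho_i)^+\to0$.
If $d\le2$, this holds with $|\Delta\rho_i|$ in place of $(\Delta\rho_i)^+$.
\end{lemma}

\begin{proof}
For $d=1$ take $\rho_i=\chi_i$. For $d=2$ take $\rho_i=\vartheta(i^{-1}\log|\xi|)$, where $\vartheta$ is smooth and decreases from $1$ on $(-\infty,1]$ to $0$ on $[2,\infty)$. Then $\Delta\rho_i$ is supported on $O(i)$ dyadic annuli and $|\Delta\rho_i|\le Ci^{-2}|\xi|^{-2}$. In both cases the integrals are $O(1/i)$. For $d\ge3$ take $\rho_i=\omega_i\chi_{R_i}$ with $R_i$ large enough, and use \eqref{omega}.
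\end{proof}

\section{Equation \eqref{eq} with Lipschitz, strongly monotone $\psi$}

We begin with an estimate which does not depend on the nonlinearity.

\begin{lemma}\label{lenergy}
Let $x\in L^2$, and let $(X,\eta)\in L^2(Q)\times L^2(Q)$ be a progressively measurable monotone pair satisfying \eqref{weak}. Then the paths of $X$ are continuous in $H^{-1}(\R^d)$ and weakly continuous in $L^2$. For $1\le p<\infty$,
\begin{equation}\label{energy}
\|S^2\|_{L^p(\Omega)}+\sup_{h\ne0}|h|^{-2}\|\cD_h\|_{L^p(\Omega)}\le C(p,d,q,T)\,|x|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Continuity in $H^{-1}$ is part of It\^o's formula \cite[Theorem 4.2.5]{PR} in the triple $L^2\subset H^{-1}\subset H^{-2}$. Let $T_h$ be the Fourier multiplier with symbol $|e^{ih\cdot\xi}-1|/|\xi|$. It maps $H^s$ into $H^{s+1}$, and its norm on $L^2$ is at most $|h|$. It\^o's formula in $H^1\subset L^2\subset H^{-1}$ gives
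\[
d|T_hX|_2^2+2\ip{D_hX}{D_h\eta}\,dt=\sum_k|T_h(g_kX)|_2^2\,dt+2\sum_k\ip{T_hX}{T_h(g_kX)}\,d\beta_k .
\]
Put $N(t)=\int_0^t|X|_2^2ds$. By the Burkholder--Davis--Gundy and Young inequalities, for every stopping time $\tau\le T$,
\[
\Bigl\|\sup_{t\le\tau}|T_hX(t)|_2^2+\int_0^\tau\ip{D_hX}{D_h\eta}\,dt\Bigr\|_{L^p(\Omega)}\le C|h|^2\bigl(|x|_2^2+\|N(\tau)\|_{L^p(\Omega)}\bigr).
\]
Divide by $|h|^2$, let $h\to0$ along each coordinate axis, and sum. Fatou's lemma shows that $\|\sup_{t\le\tau}|X(t)|_2^2\|_{L^p(\Omega)}\le C(|x|_2^2+\|N(\tau)\|_{L^p(\Omega)})$. Stopping when $N$ reaches a level $n$, applying Gronwall's lemma and letting $n\to\infty$, we obtain the bound for $S$, and then the bound for $\cD_h$. Weak continuity in $L^2$ follows from $S<\infty$.
\end{proof}

\begin{theorem}\label{tlip}
Let $\psi:\R\to\R$ be Lipschitz, with $\psi(0)=0$ and $0<c\le\psi'\le L$. For $x\in L^2$ there is an adapted process
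\[
X\in L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H^1(\R^d))
\]
which satisfies \eqref{weak} with $\eta=\psi(X)$. It has the following properties.
\begin{itemize}
\item[\rm(a)] $\E|X(t)|_p^p\le e^{q_pt}|x|_p^p$ for $1\le p<\infty$.
\item[\rm(b)] If $d\ge3$, then $\cM_R(\eta)\le C(d)\int|x|(R^2+|\xi|^2)^{1-d/2}d\xi$ for $R\ge1$.
\item[\rm(c)] Let $d\ge3$, $1<p<\infty$, $x\in L^p$, and $\Phi(r)=\int_0^r(p(p-1)|s|^{p-2}\psi'(s))^{1/2}ds$. Then $|X|_p^p$ is a continuous semimartingale, with local martingale part $M$, and
\[
d|X|_p^p+\gamma_d|\Phi(X)|^2_{2d/(d-2)}\,dt\le q_p|X|_p^p\,dt+dM,
\]
where $\gamma_d>0$ is the Sobolev constant. Moreover, $\sup_t\E\int_{\{|X(t)|\le s\}}|X(t)|^pd\xi\to0$ as $s\to0$, uniformly in $\psi$.
\end{itemize}
\end{theorem}

\begin{proof}
Give $H^{-1}$ the norm $|u|_{-1,\nu}^2=\ip u{(\nu-\Delta)^{-1}u}$, with $\nu>q/c$. For $u,v\in L^2$, $z=u-v$ and $w=\psi(u)-\psi(v)$ we have
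\begin{align*}
2\ip{w}{\Delta(\nu-\Delta)^{-1}z}+\sum_k|g_kz|^2_{-1,\nu}
&\le-2c|z|_2^2+2L\sqrt\nu\,|z|_2|z|_{-1,\nu}+\frac q\nu|z|_2^2\\
&\le-\frac c2|z|_2^2+C|z|^2_{-1,\nu}.
\end{align*}
So the equation is weakly monotone and coercive in the triple $L^2\subset H^{-1}\subset H^{-2}$, and its drift is Lipschitz from $L^2$ to $H^{-2}$. The variational existence theorem \cite[Theorem 4.2.4]{PR} gives a solution $X\in L^2(Q)$. Since $D_hX\,D_h\eta\ge c(D_hX)^2$, Lemma \ref{lenergy} shows that $X$ and $\eta$ lie in $L^2(\Omega\times(0,T);H^1)$. Hence $X$ is continuous in $L^2$.

Let $\theta\in C^2(\R)$ be even and convex, with $\theta(0)=0$ and $\theta''$ bounded, and put $\Theta(r)=\int_0^r\theta'\psi'$. For $\rho\equiv1$ or $0\le\rho\in C_0^\infty$, It\^o's formula (see \cite{Kr}, or mollify in $\xi$) reads
\begin{equation}\label{entropy}
d\!\int\!\rho\,\theta(X)+\int\!\rho\,\theta''(X)\psi'(X)|\nabla X|^2dt
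=\int\!\Bigl(\Theta(X)\Delta\rho+\frac\rho2\theta''(X)X^2|g|^2\Bigr)dt+\sum_k\ip{\rho\,\theta'(X)}{g_kX}\,d\beta_k .
\end{equation}
If $r^2\theta''\le C\theta$, it follows that $e^{-Cqt/2}\int\theta(X(t))$ is a supermartingale. This condition holds with $C=2$ whenever $\theta''$ is nonincreasing in $|r|$.

For $p=1$ let $\theta_n(r)=(n^{-2}+r^2)^{1/2}-n^{-1}$. For $p>1$ define $\theta_n$ by $\theta_n''(r)=p(p-1)(|r|^{p-2}\wedge n)$. Then $r^2\theta_n''\le C_p\theta_n$, $\theta_n\uparrow|r|^p$ and $r^2\theta_n''\to p(p-1)|r|^p$. If $x\in L^p$, the supermartingale property and the maximal inequality give $\sup_t\E|X(t)|_p^p<\infty$ and $\sup_t|X(t)|_p<\infty$ a.s. We can therefore let $n\to\infty$ in \eqref{entropy} with $\rho\equiv1$. Taking expectations gives (a). For $p>1$, the left side converges monotonically and the right side converges uniformly in probability. Sobolev's inequality, applied to $\int_0^X(\theta_n''\psi')^{1/2}$, then gives the inequality in (c).

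The last assertion of (c) follows from (a) if $p>2$, since $|X|^p\le s^{p-2}X^2$ on the set in question. If $p\le2$, use $\theta''(r)=(|r|^{p-2}\wedge n)(1-|r|/(2s))^+$ and let $n\to\infty$. This bounds the quantity by $C\int\min\{|x|^p,s^{p-1}|x|\}$, which tends to $0$.

Finally, \eqref{entropy} with $p=1$ gives $-\int_Q|\eta|\Delta\rho\le\int\rho|x|$ for $0\le\rho\in C_0^\infty$. Take $\rho=\omega_R\chi_{R'}$ and let $R'\to\infty$. Since $\eta\in L^2(Q)$, we have $\cM_{2R'}(\eta)\to0$, and (b) follows from \eqref{omega}.
\end{proof}

\section{Equation \eqref{eq} for arbitrary maximal monotone graphs}

Let $d\ge1$. Our hypotheses are the following.
\begin{itemize}
\item[(j)] $\psi$ is a maximal monotone graph with domain $\R$, and $0\in\psi(0)$.
\item[(jj)] $W$ is given by \eqref{W} with $\sum_kg_k^2\in L^\infty(\R^d)$.
\item[(jjj)] $x\in L^2(\R^d)$. If $d\in\{3,4\}$ and $\psi(0)\ne\{0\}$, then also
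\begin{equation}\label{potential}
\int_{\R^d}|x(\xi)|(1+|\xi|)^{2-d}d\xi<\infty .
\end{equation}
\end{itemize}
Condition \eqref{potential} holds for $x\in L^1$. When $d\ge5$, it holds for every $x\in L^2$.

\begin{definition}\label{def}
Let $X$ be an adapted $L^2$-valued process with weakly continuous paths, and let $\eta$ be progressively measurable. The pair $(X,\eta)$ is \emph{admissible} for $\psi$ and $x$ if $\eta\in\psi(X)$ a.e.\ in $Q$, equation \eqref{weak} holds, and
\begin{equation}\label{size}
\Lambda(X,\eta):=\E S^2+\sup_{h\ne0}|h|^{-2}\,\E\cD_h+\sup_{R\ge1}\cM_R(\eta)<\infty .
\end{equation}
We call $X$ a \emph{solution} to \eqref{eq} if it belongs to an admissible pair which, in the case $d\ge3$, also satisfies
\begin{equation}\label{decay}
\lim_{R\to\infty}\cM_R(\eta)=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(j)--(jjj)}. Then \eqref{eq} has a unique solution $X$. It satisfies
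\begin{equation}\label{Lp}
\E|X(t)|_p^p\le e^{q_pt}|x|_p^p,\qquad1\le p<\infty,\quad t\in[0,T].
\end{equation}
Any two solutions $X_1,X_2$, with initial data $x_1,x_2\in L^2$, satisfy
\begin{equation}\label{contraction}
\E|(X_1(t)-X_2(t))^+|_1\le|(x_1-x_2)^+|_1,\qquad t\in[0,T].
\end{equation}
In particular, $x_1\le x_2$ implies $X_1\le X_2$, and $x\ge0$ implies $X\ge0$.
\end{theorem}

The uniqueness statement concerns $X$; the selection $\eta$ need not be unique. The theorem covers all powers $|r|^{m-1}r$ with $m>0$, the sign graph, the Stefan graph, the Heaviside graphs of self-organized criticality, and graphs with any growth at $+\infty$ and $-\infty$. Under polynomial growth it takes the following form.

\begin{corollary}\label{cor}
Let $d\ge1$ and assume {\rm(j)}, {\rm(jj)}. Suppose that $|s|\le C(|r|+|r|^m)$ for all $s\in\psi(r)$, where $m\ge1$, and let $x\in L^2\cap L^{2m}$. Then there is exactly one progressively measurable $X\in L^2(Q)$ which satisfies \eqref{weak} with a progressively measurable selection $\eta\in\psi(X)$, $\eta\in L^2(Q)$. It belongs to $L^2(\Omega;C([0,T];H^{-1}(\R^d)))\cap L^{2m}(Q)$.
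\end{corollary}

Indeed, \eqref{Lp} shows that the solution of Theorem \ref{main} has $\eta\in L^2(Q)$. Conversely, by Lemma \ref{lenergy}, every $X$ as in the corollary is a solution in the sense of Definition \ref{def}.

The corollary identifies our solution with those of \cite{BRR,RWX2} when $|\psi(r)|\le C|r|^m$. This is the bound stated in the abstract of \cite{BRR} and used in its proof, although the hypothesis of \cite[Section 4]{BRR} is printed with $C(1+|r|^m)$. Graphs with a jump at the origin behave differently; see Remark \ref{sharp}.

Both existence and uniqueness come from the next estimate. We keep the notation \eqref{R} and \eqref{G}.

\begin{lemma}\label{key}
There is $c_*=c_*(d)\in(0,1)$ with the following property. For $i=1,2$, let $(X_i,\eta_i)$ be admissible for a graph $\psi_i$ satisfying {\rm(j)}, with $\Lambda(X_i,\eta_i)\le\Lambda$. Let $0<\kappa\le c_*$, $0<\ep\le1$ and $\lambda=c_*\ep^2/\kappa$. Then, for $t\in[0,T]$,
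\begin{equation}\label{keyest}
\begin{split}
\E F_\lambda(z_\ep(t))\le{}&F_0(z_\ep(0))+\int_Qw^+(\Delta\rho)^+
+4q\,\E\int_0^t\min\{F_\lambda(z_\ep),F_0(z_\ep)-F_\lambda(z_\ep)\}\,ds\\
&+\frac1\lambda\,\E\int_0^T\!\!\int_B\cR_\ep\,d\xi\,ds+C_1\kappa+r_\kappa(\ep).
\end{split}
\end{equation}
Here $C_1$ depends only on $d,q,T,\Lambda$. The function $r_\kappa$ depends only on $\kappa,d,g,\rho,B,T,\Lambda$, and $r_\kappa(\ep)\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d$, and $C_1$ only on $d,q,T,\Lambda$. By \eqref{size}, equation \eqref{weak} extends to Schwartz test functions, and for every $\sigma>0$
\begin{equation}\label{Gamma}
\int_Q\Gamma^i_\sigma=\frac12\int(K_\sigma*K_\sigma)(h)\,\E\cD^i_h\,dh\le C\Lambda\sigma^2 .
\end{equation}
Let $f(r)=\sqrt{1+r^2}-1$. This even function satisfies $0\le f''\le1$ and
\begin{equation}\label{f}
f\le|r|\wedge r^2,\quad|f'|\le|r|\wedge1,\quad f'^2\le2f,\quad r^2\le(2+|r|)f,\quad f\Bigl(\sum_{i=1}^3r_i\Bigr)\le3\sum_{i=1}^3f(r_i).
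\end{equation}
The last inequality follows from convexity and $f(3r)\le9f(r)$.

\medskip\noindent\textbf{Claim 1.}
{\it Let $(X,\eta)$ be either pair, let $0<\sigma\le\ep/2$, and put
\[
V^\sigma(t,\xi)=\int K_\ep(\xi-y)f\bigl(X_\sigma(t,y)-X_\ep(t,\xi)\bigr)dy .
\]
Then $dV^\sigma=\ell\,dt+\sum_kv_k\,d\beta_k$, and}
\[
V^\sigma\le C\min\{a_\ep(X),(X^2)_\ep\},\qquad|v|^2\le CqV^\sigma(X^2)_\ep,\qquad\int_Q|\ell|\le C_1 .
\]

\noindent\emph{Proof of Claim 1.}
Write $c=X_\ep(\xi)$. By \eqref{kernel} and Jensen's inequality,
\begin{equation}\label{osc}
\int K_\ep(\xi-y)|X_\sigma(y)-c|\,dy\le Ca_\ep(X)(\xi),\qquad
\int K_\ep(\xi-y)|u_\sigma(y)-u_\ep(\xi)|^2dy\le C(|u|^2)_\ep(\xi),
\end{equation}
for $u=X$ and for $u=gX$. This gives the bound on $V^\sigma$. The scalar It\^o formula and the stochastic Fubini theorem give
\begin{align*}
v_k(\xi)&=\int K_\ep(\xi-y)f'(X_\sigma(y)-c)\bigl((g_kX)_\sigma(y)-(g_kX)_\ep(\xi)\bigr)dy,\\
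\ell(\xi)&=\int K_\ep(\xi-y)f'(X_\sigma(y)-c)\bigl(\Delta\eta_\sigma(y)-\Delta\eta_\ep(\xi)\bigr)dy+\ell_0(\xi),
\end{align*}
where $0\le\ell_0\le Cq(X^2)_\ep$. The bound on $v$ follows from Cauchy--Schwarz, $f'^2\le2f$ and \eqref{osc}. By \eqref{osc}, \eqref{cov} and Lemma \ref{lcov}, the part of $\ell$ containing $\Delta\eta_\ep(\xi)$ is bounded in absolute value by
\[
C\ep^{-2}a_\ep(X)a_\ep(\eta)\le C\ep^{-2}\Gamma_\ep .
\]

For the part containing $\Delta\eta_\sigma$, fix $(\omega,t,\xi)$, and let $\psi$ be the graph of the pair. Choose $s_0\in\psi(c)$, and on the range of $\psi$ define
\[
P(s)=\int_{s_0}^sf'(\psi^{-1}(s')-c)\,ds' .
\]
This makes sense because $\psi^{-1}$ is single-valued a.e. Since $\psi$ is monotone and $f'$ is $1$-Lipschitz,
\begin{equation}\label{taylor}
|P(s)-P(s_1)-f'(r_1-c)(s-s_1)|\le(r-r_1)(s-s_1),\qquad s\in\psi(r),\ s_1\in\psi(r_1).
\end{equation}
Take $r_1=X_\sigma(y)$, any $s_1\in\psi(r_1)$, and $(r,s)=(X(y'),\eta(y'))$. Integrate the expression inside the absolute value against $\Delta K_\sigma(y-y')dy'$, which annihilates constants. By \eqref{kernel} and \eqref{cov},
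\[
\bigl|\Delta(P(\eta))_\sigma(y)-f'(X_\sigma(y)-c)\Delta\eta_\sigma(y)\bigr|\le C\sigma^{-2}\Gamma_\sigma(y).
\]
Next, \eqref{taylor} with $(r_1,s_1)=(c,s_0)$ gives $|P(\eta)|\le(X-c)(\eta-s_0)$. Hence, again by \eqref{kernel} and \eqref{cov},
\[
\Bigl|\int K_\ep(\xi-y)\Delta(P(\eta))_\sigma(y)\,dy\Bigr|
\le\int|\Delta K_\ep*K_\sigma|(\xi-y)\,|P(\eta(y))|\,dy\le C\ep^{-2}\Gamma_\ep(\xi).
\]
Altogether $|\ell|\le C\bigl(\ep^{-2}\Gamma_\ep+\sigma^{-2}K_\ep*\Gamma_\sigma+q(X^2)_\ep\bigr)$, and \eqref{Gamma} proves the claim.

\medskip
For $\alpha>0$ we now choose the weight
\[
\delta=\kappa\bigl(\alpha+f(z_\ep)+V_1^\sigma+V_2^\sigma\bigr).
\]
Let $Y=(X_1^2+X_2^2)_\ep$. By Claim 1 and It\^o's formula for $f(z_\ep)$, with new processes $\ell$ and $v$,
\begin{equation}\label{delta}
\begin{gathered}
d\delta=\kappa\bigl(f'(z_\ep)\Delta w_\ep+\ell\bigr)dt+\sum_kv_k\,d\beta_k,\\
\int_Q|\ell|\le C_1,\qquad|v|^2\le Cq\kappa\,\delta Y,\qquad\delta\le\kappa\alpha+C\kappa\min\{A,Y\}.
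\end{gathered}
\end{equation}
In particular, $\E\int_B\delta(t)\le\kappa\alpha|B|+C_1\kappa$ for every $t$.

We apply Lemma \ref{lito} to $G_\lambda$ and $Z=(z_\ep,\delta)$, with $H=L^2(B)\times L^2(B)$ and $H_+=\{\delta\ge0\}$. Lemma \ref{lobs}(c) gives the hypothesis on $G_\lambda$. For fixed $\ep$ and $\sigma$, the drift of $Z$ and the squared $\ell^2$-norm of its diffusion coefficient are bounded on $B$ by a multiple of $\sum_i(\int e^{-|y|}|\eta_i|dy+|X_i|_2^2)$. So the integrability hypothesis holds too. Let $\phi=\phi(t)$ be the maximizer associated with $Z(t)$.

\medskip\noindent\textbf{Claim 2.}
{\it If $c_*$ is small enough, the drift $b$ of $Z$ satisfies}
\[
\ip{G_\lambda'(Z)}b_H\le\int_B\Bigl((w_\ep)^+(\Delta\rho)^++\frac{2\Gamma^1_\ep+2\Gamma^2_\ep+\cR_\ep+\kappa\alpha|w_\ep|}\lambda+\kappa|\ell|\Bigr).
\]

\noindent\emph{Proof of Claim 2.}
Since $\phi$ has compact support in $B$, the left side is the integral of
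\[
w_\ep\Delta\phi+\kappa\phi(\rho-\phi)f'(z_\ep)\Delta w_\ep+\kappa\phi(\rho-\phi)\ell .
\]
Outside $U$ only the first term remains. There we use Lemma \ref{lobs}(a) and $(z_\ep w_\ep)^-\le2\Gamma_\ep^1+2\Gamma^2_\ep+\cR_\ep$. On $U$ we use Lemma \ref{lobs}(a), \eqref{delta}, and $|f'(z_\ep)\Delta w_\ep|\le C\ep^{-2}AA'$. The sum of the first two terms is then at most
\[
\lambda^{-1}\bigl(\kappa\alpha|w_\ep|+C(\kappa+\kappa\lambda\ep^{-2})AA'-z_\ep w_\ep\bigr).
\]
We have $\kappa+\kappa\lambda\ep^{-2}\le2c_*$. Fix $c_*$ so that $2Cc_*\le\frac1{16}$. The claim follows from the definition of $\cR_\ep$.

\medskip
We turn to the It\^o correction. Let $\tilde g=(\tilde g_k)$ be smooth, with finitely many nonzero components and $|\tilde g|^2\le q$. By truncation and mollification, such fields approximate $g$ in $L^4(B;\ell^2)$. Apply \eqref{rem} to the perturbation $s\sum_k\gamma_k((g_kz)_\ep,v_k)$, with $e=s\sum_k\gamma_k\tilde g_k$. The event $\{\sup_B|e|>1\}$ has probability tending to $0$ with $s$. By the quadratic bound in Lemma \ref{lobs}(c), it contributes $o(s^2)$. So Lemma \ref{lito} applies with
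\[
I=\int_B\Bigl(\frac{|(gz)_\ep-\tilde gz_\ep|^2}\delta+\frac{|v|^2}\delta+q\delta+q\lambda|\nabla\phi|^2\Bigr)+C(\tilde g,B)\lambda .
\]
The second and third terms are controlled by \eqref{delta}, and the fourth by Lemma \ref{lobs}(b). For the first, Cauchy--Schwarz and \eqref{f} give
\[
|(gz)_\ep-\tilde gz_\ep|^2(\xi)\le(f(z))_\ep(\xi)\int K_\ep(\xi-y)|g(y)-\tilde g(\xi)|^2(2+|z(y)|)\,dy .
\]
The last inequality in \eqref{f} shows that $(f(z))_\ep\le3\kappa^{-1}\lim_{\sigma\to0}\delta$. Since $\delta\ge\kappa\alpha$, dominated convergence and another use of Cauchy--Schwarz yield
\[
\lim_{\sigma\to0}\E\int_0^T\!\!\int_B\frac{|(gz)_\ep-\tilde gz_\ep|^2}\delta\le\frac{C_2}\kappa\,\mathcal O_\ep(\tilde g),\qquad
\mathcal O_\ep(\tilde g)^2=\int_B\int K_\ep(\xi-y)|g(y)-\tilde g(\xi)|^4dy\,d\xi,
\]
with $C_2=C_2(B,T,\Lambda)$.

Two terms of Claim 2 remain to be estimated. By \eqref{Gamma} and the choice of $\lambda$, we have $\lambda^{-1}\int_Q\Gamma^i_\ep\le C_1\kappa$. The function $(\Delta\rho)^+$ is Lipschitz with compact support, so it differs from its convolution with $K_\ep$ by at most $C_\rho\ep e^{-|\xi|/2}$. Therefore
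\[
\int_Q(w_\ep)^+(\Delta\rho)^+\le\int_Qw^+(\Delta\rho)^++C_\rho\Lambda\ep .
\]
Insert these bounds in Lemma \ref{lito}, and use $F_\lambda\le G_\lambda\le F_0+\int_B\delta$. Letting $\sigma\to0$ and then $\alpha\to0$, we obtain \eqref{keyest} with
\[
r_\kappa(\ep)=C_\rho\Lambda\ep+\frac2\kappa\inf_{\tilde g}\bigl\{C_2\mathcal O_\ep(\tilde g)+C(\tilde g,B)\ep^2\bigr\}.
\]
For fixed $\tilde g$ we have $\mathcal O_\ep(\tilde g)^2\to\int_B|g-\tilde g|^4$ as $\ep\to0$. Hence $r_\kappa(\ep)\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}. Existence.}
We use the same regularization as \cite{BRR}:
\[
J_n=(I+\tfrac1n\psi)^{-1},\qquad\psi_n(r)=n(r-J_nr)+\frac rn .
\]
Let $X_n$ be given by Theorem \ref{tlip} for $\psi_n$. Put $\eta_n=\psi_n(X_n)$ and $S_n=\sup_t|X_n(t)|_2$. The functions $\hat X_n=J_nX_n$ and $\hat\eta_n=\eta_n-X_n/n$ satisfy
\begin{equation}\label{hats}
\hat\eta_n\in\psi(\hat X_n),\qquad|X_n-\hat X_n|\le\min\{|X_n|,|\eta_n|/n\},\qquad0\le\hat X_n\hat\eta_n\le X_n\eta_n .
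\end{equation}
On $[-s,s]$, the graph $\psi$ and all the $\psi_n$ are bounded by
\[
\Psi(s)=s+\sup\{|s'|:\ s'\in\psi(r),\ |r|\le s\}<\infty .
\]

\medskip\noindent\emph{Step 1: bounds on $\eta_n$.}
Let $(X,\eta)$ take values in $\psi$ or in some $\psi_n$, and let $s>0$. We claim that, pathwise,
\begin{equation}\label{tail}
\int_0^T\!\!\int_{\{|X|>s\}}X\eta\,d\xi\,dt\le C_s(1+S)^6\int_{\R^d}\frac{\cD_h\,dh}{(1+|h|)^{d+3}}+\frac{T\Psi(s)}sS^2 .
\end{equation}
At each time, $\{|X|>s/2\}$ has measure at most $4S^2/s^2$. So there is a radius $1\le R\le C_s(1+S)^2$ such that, for every $\xi$, the set of $h$ with $|X(\xi+h)|\le s/2$ fills half of $B_R$. This set has measure at least $cR^{-3}$ for $(1+|h|)^{-d-3}dh$. For such $h$, and for $|X(\xi)|>s$, we have
\[
D_hX(\xi)\,D_h\eta(\xi)\ge\tfrac12|X(\xi)|\,(|\eta(\xi)|-\Psi(s))^+ .
\]
Integration gives \eqref{tail}.

By \eqref{energy}, the left side of \eqref{tail} for $(X_n,\eta_n)$ is bounded in $L^2(\Omega)$, uniformly in $n$. We also have
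\begin{equation}\label{split}
|\eta_n|\le\Psi(s)+s^{-1}X_n\eta_n\one_{\{|X_n|>s\}} .
\end{equation}
Hence $\cM_R(\eta_n)\le C\Psi(s)+C_sR^{-d}$, and $\sup_n\Lambda(X_n,\eta_n)<\infty$. Moreover,
\begin{equation}\label{udecay}
\lim_{R\to\infty}\sup_n\cM_R(\eta_n)=0\qquad\text{if }d\ge3 .
\end{equation}
If $\psi(0)=\{0\}$, this holds because $\Psi(s)\to0$ as $s\to0$. Otherwise \eqref{potential} is available, and we use Theorem \ref{tlip}(b) and dominated convergence.

Inequality \eqref{split} has a second consequence. If $|u|\le\Xi$ on $Q_R$ for a random variable $\Xi$, then
\begin{equation}\label{ui}
\int_{Q_R}|u|\bigl(|\eta_n|+(|\eta_n|)_\ep\bigr)\le2\Psi(s)\int_{Q_R}|u|+\frac Cs\|\Xi\|_{L^2(\Omega)},\qquad s\ge1,
\end{equation}
with $C$ independent of $n$ and $s$. In particular, $(\eta_n)$ is uniformly integrable on each $Q_R$.

\medskip\noindent\emph{Step 2: convergence.}
Apply Lemma \ref{key} to $(X_n,\eta_n)$ and $(X_l,\eta_l)$. The corresponding pairs with hats take values in the same graph $\psi$, so their $\cR_\ep$ vanishes by Lemma \ref{lcov}. Their covariances do not exceed those of the original pairs, since passing to hats does not increase the absolute value of any increment. Comparing the two expressions in \eqref{R}, we get
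\[
\cR_\ep\le C\bigl(|X_n-\hat X_n|+|X_l-\hat X_l|\bigr)_\ep\bigl(|\eta_n|+|\eta_l|\bigr)_\ep+C\Bigl(\frac1n+\frac1l\Bigr)\bigl(X_n^2+X_l^2\bigr)_\ep .
\]
By \eqref{hats}, the first factor is at most $C_\ep(S_n+S_l)$ and tends to $0$ in $L^1(Q_R)$. So \eqref{ui} shows that, for fixed $\ep$, $\cR_\ep\to0$ in each $L^1(Q_R)$ as $n,l\to\infty$. With $z=X_n-X_l$, estimate \eqref{keyest} and Gronwall's lemma give
\[
\limsup_{n,l\to\infty}\ \sup_{t\le T}\E F_\lambda(z_\ep(t))\le e^{4qT}\Bigl(2\sup_n\int_Q|\eta_n|(\Delta\rho)^++C_1\kappa+r_\kappa(\ep)\Bigr).
\]
Let $\varphi\in C_0^\infty$ with $0\le\varphi\le\frac12$. Take $\rho=\rho_i$ from Lemma \ref{lcut}, with $i$ so large that $\varphi\le\rho$. By \eqref{G},
\[
\ip z\varphi^+\le F_\lambda(z_\ep)+\tfrac\lambda2|\nabla\varphi|_2^2+|z|_2|\varphi-\varphi_\ep|_2 .
\]
Let $\ep\to0$, then $\kappa\to0$, then $i\to\infty$, and use the symmetry in $n$ and $l$. We find that $\ip{X_n(t)}\varphi$ is Cauchy in $L^1(\Omega)$, uniformly in $t$. By linearity, density and \eqref{energy}, the same holds in $L^2(\Omega)$ for every $\varphi\in L^2$.

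Along a subsequence, $X_n\to X$ weakly in $L^2(Q)$ and $\eta_n\to\eta$ weakly in each $L^1(Q_R)$. By Mazur's lemma, suitable convex combinations $(X^n,\eta^n)$ of the tails converge strongly, so the limits are progressively measurable. These combinations satisfy the linear relation \eqref{weak}. Hence $\ip{X^n}\varphi$ converges in $L^1(\Omega;C[0,T])$ for every $\varphi\in C_0^\infty$. We may assume that this convergence is almost sure for $\varphi$ in a countable set which is dense in $L^2$. By \eqref{energy} and Fatou's lemma, $\liminf_n\sup_t|X^n(t)|_2$ has finite moments. So $X$ has an adapted, weakly continuous version, which satisfies \eqref{weak} and $\E S^2<\infty$. For this version,
\begin{equation}\label{conv}
\sup_{t\le T}\E|\ip{X_n(t)-X(t)}\varphi|^2\to0,\qquad\varphi\in L^2 .
\end{equation}
Lower semicontinuity gives \eqref{Lp}, the bound on $\cM_R(\eta)$, and, by \eqref{udecay}, condition \eqref{decay} for $d\ge3$.

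\medskip\noindent\emph{Step 3: identification of $\eta$.}
Write $\psi=\partial j$ with $j(0)=0$, and let $j^*$ be the convex conjugate. Then $j,j^*\ge0$. The function $\cJ(r,s)=j(r)+j^*(s)-rs$ is nonnegative and lower semicontinuous, and it vanishes exactly on the graph of $\psi$. Put
\[
\Pi(h)=\int_Q\bigl(\cJ(X(\xi),\eta(\xi+h))+\cJ(X(\xi+h),\eta(\xi))\bigr).
\]
Let $0\le\vartheta\in C_0^\infty(\R^d)$. Integrate $(X_n(\xi)-X_n(\xi'))(\eta_n(\xi)-\eta_n(\xi'))$ over $(\omega,t,\xi,\xi')$ with the weight
\[
\one_{\{S\le N\}}\,\chi_R(\xi)\,\vartheta(\xi'-\xi),
\]
where $S$ refers to the limit $X$. By \eqref{energy}, the result is at most $C\int|h|^2\vartheta(h)dh$.

Expand the product. In each of the two mixed terms, $\eta_n$ is integrated against a local average of $X_n$. By \eqref{conv} and \eqref{ui}, this average may be replaced by the same average of $X$, which is bounded on $\{S\le N\}$. So the mixed terms converge to those of $(X,\eta)$. In the other two terms use $X_n\eta_n\ge j(\hat X_n)+j^*(\hat\eta_n)$. By \eqref{hats}, $(\hat X_n,\hat\eta_n)\to(X,\eta)$ weakly in $L^1$ on each $Q_{R'}$, and convex integral functionals are weakly lower semicontinuous. Letting $n\to\infty$ and then $N,R\to\infty$, we obtain
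\[
\int\vartheta(h)\Pi(h)\,dh\le C\int\vartheta(h)|h|^2dh .
\]
Thus $\Pi(h)\le C|h|^2$ for a.e.\ $h$. Translations are continuous for local convergence in measure, so $\Pi$ is lower semicontinuous by Fatou's lemma. Hence the bound holds for every $h$. For $h=0$ it says that $\eta\in\psi(X)$ a.e. It follows that $\Pi(h)=\E\cD_h$, and so \eqref{size} holds. Thus $X$ is a solution.

\medskip\noindent\textbf{Uniqueness.}
Let $(X_i,\eta_i)$ be admissible for the same graph $\psi$, with data $x_i$. Then $\cR_\ep=0$ by Lemma \ref{lcov}. Fix $\kappa$ and let $\ep\to0$ in \eqref{keyest}, so that $\lambda\to0$. Both $F_\lambda(z_\ep)$ and $F_0(z_\ep)$ tend to $F_0(z)$, and both are bounded by $|\rho|_2|z|_2$. Hence the term containing the minimum tends to $0$. Letting $\kappa\to0$ afterwards, we get
\begin{equation}\label{kato}
\E\int\rho\,(X_1(t)-X_2(t))^+d\xi\le\int\rho\,(x_1-x_2)^+d\xi+\int_Q(\eta_1-\eta_2)^+(\Delta\rho)^+ .
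\end{equation}
If the $X_i$ are solutions, take $\rho=\rho_i$ from Lemma \ref{lcut}. Fatou's lemma gives \eqref{contraction}. Uniqueness follows from \eqref{contraction} and the weak continuity of the paths. \hfill$\square$

\begin{remark}\label{sharp}
The hypotheses cannot simply be dropped.
\begin{itemize}
\item[(i)] For $\psi=0$ one has $\E|X(t)|_2^2=\int x^2e^{t|g|^2}d\xi$. This is finite for all $x\in L^2$ only under (jj). If the domain of $\psi$ is not $\R$, weak continuity forces $x$ to take values in its closure, which is a proper interval.

\item[(ii)] For $d\ge3$, uniqueness fails without \eqref{decay}. Let $\psi=\operatorname{sign}$, $W=0$ and $0\le x\in C_0^\infty$, $x\ne0$. The constant pair $(x,1)$ is admissible. But $X\equiv x$ is not the solution of Theorem \ref{main}: any corresponding $\eta(t)$ is bounded and harmonic, hence equal to $1$.

\item[(iii)] For $d\in\{3,4\}$, existence can fail without \eqref{potential}. Keep $\psi=\operatorname{sign}$ and $W=0$, and let $x=(1+|\xi|^2)^{-1}/\log(2+|\xi|)\in L^2$. Suppose $X$ is a solution. Comparing with $(x,1)$ and $(0,-1)$ in \eqref{kato} gives $0\le X\le x$. Since $\eta=1$ on $\{X>0\}$, this set has measure $o(R^d)$ in $Q_R$. As $x$ is radially decreasing and $\int_{B_R}x\asymp R^{d-2}/\log R$, we get $\int_{Q_R}X=o(\int_{B_R}x)$. The bounded function $v=\E\int_0^T(T-t)\eta\,dt$ satisfies $\Delta v=\E\int_0^T(X-x)dt$. So its spherical means have derivative at most $-c/(R\log R)$ for large $R$, which is impossible.
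\end{itemize}
\end{remark}

\section{Extinction in finite time}

Assume (j)--(jjj). By uniqueness, the solution is defined for all $t\ge0$. Let
\[
\tau=\inf\{t\ge0:\ X(t)=0\}.
\]
By weak continuity, $\tau$ is a stopping time and $X(\tau)=0$ on $\{\tau<\infty\}$. Thus $X\one_{\{t<\tau\}}$ is also a solution, and so $X(t)=0$ for $t\ge\tau$.

We first suppose that, for some $\varrho>0$,
\begin{equation}\label{fast}
s-s'\ge\varrho\bigl(|r|^{m-1}r-|r'|^{m-1}r'\bigr)\qquad\text{whenever }r>r',\ s\in\psi(r),\ s'\in\psi(r').
\end{equation}
This is more restrictive than the bound $r\psi(r)\ge\varrho|r|^{m+1}$ of \cite{BRR}, but it holds for the fast diffusion equation and lets us treat every subcritical exponent.

\begin{theorem}\label{text}
Let $d\ge3$, $0<m<\frac{d-2}d$ and $p=\frac{d(1-m)}2$. Assume \eqref{fast} and $x\in L^p$. There is $\gamma=\gamma(d,m,\varrho)>0$ such that
\begin{equation}\label{ext}
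\PP(\tau>t)\le\frac{q_p\,|x|_p^{1-m}}{\gamma\,(1-e^{-2q_pt/d})},\qquad t>0 .
\end{equation}
For $q=0$ the right side is read as its limit. In particular, $\PP(\tau<\infty)>0$ if $q_p|x|_p^{1-m}<\gamma$.
\end{theorem}

\begin{proof}
We combine the deterministic $L^p$ argument of \cite{BeC} with the supermartingale argument of \cite{BDR2,BRR}. Note that $p>1$.

Let $\hat\psi_n=n(I-J_n)$. Then $J_n'+\hat\psi_n'/n=1$ a.e. By \eqref{fast} and $|J_nr|\le|r|$, we also have $\hat\psi_n'(r)\ge\varrho m|r|^{m-1}J_n'(r)$. Hence
\[
\psi_n'(r)\ge\tfrac12\min\{n,\varrho m|r|^{m-1}\}.
\]
So there are $s_n\to0$ such that the function $\Phi$ of Theorem \ref{tlip}(c), built from $\psi_n$, satisfies $|\Phi(r)|\ge c|r|^{(p+m-1)/2}$ for $|r|>s_n$, with $c=c(d,m,\varrho)$. Put
\[
N_n=|X_n|_p^p,\qquad Y_n(t)=e^{-q_pt}N_n(t),\qquad e_n=\int_{\{|X_n|\le s_n\}}|X_n|^pd\xi .
\]
Since $p+m-1=p(d-2)/d$, Theorem \ref{tlip}(c) gives $\E\int_0^te_n\,ds\to0$ and
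\[
dY_n+\gamma e^{-q_pt}(N_n-e_n)^{1-2/d}dt\le dM_n,
\]
where $M_n$ is a continuous local martingale.

Fix $a>0$ and let $\tau_n=\inf\{s:Y_n(s)\le a\}$. Before $\tau_n$ we have $(1-e_n/N_n)^{1-2/d}\ge1-e_n/a$. It\^o's formula for the concave function $Y_n^{2/d}$ therefore yields
\[
\frac{2\gamma}d\,\E\int_0^{t\wedge\tau_n}e^{-2q_ps/d}\Bigl(1-\frac{e_n}a\Bigr)ds\le|x|_p^{1-m}.
\]
Denoting the right side of \eqref{ext} by $\pi$, we get $\limsup_n\PP(\tau_n>t)\le\pi$. Since $Y_n$ is a nonnegative supermartingale, $\PP(\tau_n\le t,\ Y_n(t)>\sqrt a)\le\sqrt a$. The $L^p$-norm is a supremum of countably many pairings with test functions, so \eqref{conv} gives
\[
\PP\bigl(e^{-q_pt}|X(t)|_p^p>\sqrt a\bigr)\le\liminf_n\PP\bigl(Y_n(t)>\sqrt a\bigr)\le\pi+\sqrt a .
\]
Let $a\to0$.
\end{proof}

The next result shows that the range of exponents cannot be enlarged.

\begin{theorem}\label{tnoext}
Let $0\le x\in L^1\cap L^2$, $x\ne0$. Suppose that $d\le2$, or that $d\ge3$ and $|s|\le C|r|^{(d-2)/d}$ for $s\in\psi(r)$, $|r|\le1$. Then $\tau=\infty$ almost surely.
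\end{theorem}

\begin{proof}
Fix $T$. By Theorem \ref{main}, $X\ge0$ and $X\in L^1(Q)$. There are cutoffs $0\le\rho_i\le1$, with $\rho_i\to1$, such that $b_i=\ip\eta{\Delta\rho_i}$ satisfies $\int_0^T|b_i|dt\to0$ in probability. For $d\le2$ this is Lemma \ref{lcut}. For $d\ge3$ take $\rho_i=\chi_i$. H\"older's inequality gives
\[
|b_i|\le C\Bigl(\int_{|\xi|\ge i}X\,d\xi\Bigr)^{1-2/d}+\frac C{i^2}\int_{\{X>1\}}X\eta\,d\xi,
\]
and the last integral is a.s.\ integrable in time by \eqref{tail}.

Let $m_i=\ip X{\rho_i}$. Since $X\ge0$, we have $\sum_k\ip{g_kX}{\rho_i}^2\le qm_i^2$. So \eqref{weak} can be written as $dm_i=b_i\,dt+m_i\,dN_i$, where $N_i$ is a continuous martingale with $N_i(0)=0$ and $d[N_i]\le q\,dt$. With $\mathcal E_i=\exp(N_i-\frac12[N_i])$,
\[
m_i(T)=\mathcal E_i(T)\Bigl(\ip x{\rho_i}+\int_0^T\mathcal E_i^{-1}b_i\,dt\Bigr).
\]
The variables $\sup_{t\le T}\mathcal E_i^{-1}$ are bounded in probability, so the bracket tends to $|x|_1>0$ in probability. Therefore $\PP(X(T)\ne0)\ge\PP(m_i(T)>0)\to1$.
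\end{proof}

\begin{remark}
The threshold $\frac{d-2}d$ is the same as in the deterministic theory \cite{BeC}. Theorem \ref{text} does not assert extinction with probability one when $q>0$, and we leave that question open.
\end{remark}

\end{document}
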